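\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\sub}[1]{\par\bigskip\noindent\refstepcounter{subsection}\textbf{\thesubsection\ #1.}}
\newcommand{\stmt}[1]{\par\medskip\noindent\textbf{#1:}}
\newcommand{\Proof}{\par\medskip\noindent\underline{Proof:}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\MT}{\widetilde M}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathbf{SL}(2,\C)}
\newcommand{\PGL}{\mathbf{PGL}(2,\C)}
\newcommand{\SU}{\mathbf{SU}(2)}
\newcommand{\Uone}{\mathbf U(1)}
\newcommand{\Lu}{\Lambda^{u}}
\newcommand{\Lp}{\Lambda^{+}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
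\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE A classification of the dressings\\[2mm] that preserve the fundamental group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the dressing matrices that preserve the fundamental group of a constant mean curvature surface, for every topological type and with or without umbilics. Unless the surface is of finite type or has trivial monodromy, such a dressing consists of finitely many simple factors, each preserving the topology, and one commuting flow. We compute the space of these dressings from the traces of the monodromy. For surfaces of finite type the dressing matrices are algebraic up to isotropy. In particular, we remove the isotropy hypothesis from the factorization theorem of Dorfmeister and Kilian.
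\end{abstract}

\textbf{Introduction.}
A harmonic map from a surface to a symmetric space comes with a family of flat connections, and through this family a loop group acts on such maps \cite{Uhl,BP}. This action is called dressing. It applies to the Gauss maps of surfaces of constant mean curvature (CMC), and so to the surfaces themselves \cite{DPW}. Dressing takes place on the universal cover, and as a rule it opens the periods of a surface. Two constructions are known to keep them closed. One uses a simple factor \cite{TU} at a value of the loop parameter where the monodromy is reducible, as was done for $n$-Noids in \cite{KSS}. The other uses a loop that commutes with the monodromy. We show that for surfaces which are not of finite type these two constructions generate all the dressings that preserve the fundamental group.

Dorfmeister and Kilian \cite{DK} posed the problem of finding all such dressings, and gave a necessary condition. Suppose that an extended frame $F$ has trivial isotropy under dressing, as it does when there is an umbilic \cite{DH2}. Let $\chi$ be a monodromy of $F$ with non-constant trace. They proved that a dressing matrix $h$ which preserves the corresponding symmetry is a product of a loop that is unitary on $S^1$ and a loop that commutes with $\chi$. The factors are defined on cut domains and depend on the deck transformation. They also treated the round cylinder, and left the general umbilic free case open.

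Sharper results have been obtained for special classes. Kilian, Rossman and Schmitt \cite{KRS} showed that a dressing matrix which keeps a Delaunay monodromy unitary is a product of simple factors and a loop conjugating one Delaunay residue into another. Hauswirth, Kilian and Schmidt \cite{HKS} decomposed the isospectral sets of finite type harmonic maps into orbits of commuting flows. Heller \cite{Hel} proved that the isospectral deformations of a compact minimal surface of genus at least two in $S^3$ are generated by simple factors. We make no assumption on the topology, the ends or the umbilics.

To state the result, let $f:M\to\R^3$ be a conformal CMC $H\ne0$ immersion which is not totally umbilic. Its monodromies form a group $X$ of $\SL$-valued maps, holomorphic in the untwisted parameter $\lambda\in\C^*$ and unitary on $S^1$. If $X=\{\pm\Id\}$, every dressed surface descends to $M$. Otherwise we put, for $0<|\alpha|<1$,
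\begin{equation}\label{eq:inv}
\begin{gathered}
m_\alpha=\min_{\chi\in X}\ord_\alpha(\tr^2\chi-4),\qquad n_\alpha=\lfloor m_\alpha/2\rfloor,\\
c_\alpha=\min_{\chi_1,\chi_2\in X}\ord_\alpha\bigl(\tr(\chi_1\chi_2\chi_1^{-1}\chi_2^{-1})-2\bigr).
\end{gathered}
\end{equation}

\stmt{Main Theorem} \emph{Let $X\neq\{\pm\Id\}$ and $0<r\le1$, and consider dressing matrices $h$ that are holomorphic for $|\lambda|<r$.}
\begin{enumerate}
\item[(i)] \emph{If $f$ is not of finite type, the dressed surface descends to $M$ if and only if}
\begin{equation}\label{eq:main}
h=U\,g_N\cdots g_1\,C\qquad\text{for }0<|\lambda|<r .
\end{equation}
\emph{Here $U$ is holomorphic on $\C^*$ and unitary on $S^1$, $C$ commutes with all of $X$, and the $g_j$ are simple factors such that dressing by each partial product $g_j\cdots g_1$ gives a surface that descends to $M$.}
\item[(ii)] \emph{If $X$ is not abelian, then $f$ is not of finite type, and one can take $C=\Id$ and $U$ constant. Up to rigid motions, the dressed surfaces that descend to $M$ correspond bijectively to the points of $\prod_{r\le|\alpha|<1}T_\alpha$. Here $T_\alpha$ is the $n_\alpha$-neighbourhood of a segment in the Bruhat--Tits tree at $\alpha$. The segment has length $1$ if $m_\alpha$ is odd and $c_\alpha-2m_\alpha$ if $m_\alpha$ is even. All but finitely many of these $T_\alpha$ are points.}
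\item[(iii)] \emph{If $X$ is abelian and $f$ is not of finite type, then $C$ can be taken to be the exponential of a loop commuting with $X$. The dressed surfaces that descend to $M$ form exactly $\prod_{r\le|\alpha|<1}(n_\alpha+1)<\infty$ orbits of the commuting flows, each of infinite dimension.}
\item[(iv)] \emph{If $f$ is of finite type then, as $r$ varies, the dressed surfaces that descend to $M$ are, up to rigid motions, all the finite type immersions of $M$ with the mean curvature and Hopf differential of $f$. Their dressing matrices are the products $UC$, where $C$ is in the isotropy group and commutes with $X$, and $U$ is the algebraic matrix \eqref{eq:alg}. All branches of $U$ are unitary on $S^1$.}
\end{enumerate}

The factorization \eqref{eq:main} is sufficient as well as necessary, needs no cuts, and serves the whole fundamental group at once. We also find the least possible $N$. The proofs apply to arbitrary groups of symmetries, without closing conditions, and so they settle the case left open in \cite{DK} (Corollary \ref{s:general}). Case (iv) is a true exception. There the traces of the monodromy can change, and the unitary factor need not close up along $S^1$. The surfaces occurring in (iv) have a known description by spectral curves \cite{DH1}, to which we add nothing.

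In the first chapter we fix notation. The second chapter determines the isotropy group of any frame and reduces the problem to one about the group $X$. The third describes products of simple factors as paths in trees. The fourth contains the factorization theorems, of which the abelian one rests on a splitting problem on the open spectral curve. In the last two chapters we treat surfaces of finite type, prove the Main Theorem, and list all topology preserving dressings of $3$-Noids.

\section{Notation and preliminaries}

We write $\diag[x,y]=\bigl(\begin{smallmatrix}x&0\\0&y\end{smallmatrix}\bigr)$ and $\off[x,y]=\bigl(\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\bigr)$. The order of a matrix function at a point is the least order of its entries.

\sub{Loops}\label{s:loops}
For $0<r\le1$ let $I_r=\{|\lambda|<r\}$ and $I_r^*=I_r\setminus\{0\}$. Put $g^*(\lambda)=\overline{g(1/\bar\lambda)}^{\,t}$ and
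\begin{align*}
\Lu&=\{g:\C^*\to\SL\text{ holomorphic}:\ g^*g=\Id\},\\
\Lp_r&=\{g:I_r\to\SL\text{ holomorphic}:\ g(0)\text{ is upper triangular}\}.
\end{align*}
The group $\Lp=\bigcup_r\Lp_r$ of germs at $0$ is the group of \emph{dressing matrices}. We say that a map on $I_r^*$ lies in $\Lu$ if it extends to an element of $\Lu$. By Liouville's theorem $\Lu\cap\Lp$ is the group $\Uone$ of constant diagonal matrices in $\SU$.

Our loops are untwisted. The twisted form of $g$, which is the one used in \cite{DK}, is
\[
\tilde g(\mu)=\begin{pmatrix}g_{11}(\mu^2)&\mu\,g_{12}(\mu^2)\\ \mu^{-1}g_{21}(\mu^2)&g_{22}(\mu^2)\end{pmatrix}.
\]
A loop of determinant one lies in $\Lp$ exactly when its twisted form is holomorphic at $\mu=0$.

Every holomorphic $\Phi:I_r^*\to\SL$ has an \emph{Iwasawa decomposition} $\Phi=UB$ with $U\in\Lu$ and $B\in\Lp_r$. It is unique up to $\Uone$, and can be chosen to depend smoothly on parameters. To obtain it, decompose $\Phi$ on a circle of radius less than $r$ \cite{McI,BP} and continue the factors by $U=\Phi B^{-1}$ and $B=U^{-1}\Phi$.

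\sub{Frames \& Dressing}\label{s:frames}
Let $\MT$ be a simply connected Riemann surface with base point $z_0$. An \emph{extended frame} is a smooth map $F:\MT\to\Lu$ with $F(z_0)=\Id$ and
\[
F^{-1}dF=\begin{pmatrix}\theta&\lambda^{-1}a-\bar b\\ b-\lambda\bar a&-\theta\end{pmatrix},
\]
where $a,b$ are $(1,0)$-forms and $\theta$ is an imaginary $1$-form, all independent of $\lambda$. We identify $F$ with $Fk$ if $k:\MT\to\Uone$ and $k(z_0)=\Id$. Up to a constant factor fixing $H$, the Sym--Bobenko formula reads $f=i\,(\partial_\lambda F)F^{-1}|_{\lambda=1}$. It gives a CMC surface whose metric and Hopf differential are constant multiples of $|a|^2$ and of the holomorphic differential $Q=ab$. Every CMC $H\neq 0$ surface arises in this way \cite{DPW}. We always assume $Q\not\equiv0$. Branch points, the zeros of $a$, may be allowed in all that follows.

For $h\in\Lp$ the dressed frame $\hat F=h\#F$ is defined by the Iwasawa decomposition
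\begin{equation}\label{eq:dress}
hF=\hat FB,\qquad B(z_0)=h .
\end{equation}
It is an extended frame with $\hat a=\rho^2a$ and $\hat b=\rho^{-2}b$, where $\rho=B_{11}|_{\lambda=0}$. The isotropy group of $F$ is
\[
\Iso(F)=\{K\in\Lp:\ F^{-1}KF\text{ takes values in }\Lp\}.
\]
A surface, taken up to proper rigid motions, determines its frame up to $F\mapsto k(z_0)^{-1}Fk$ with $k:\MT\to\Uone$. So $h$ and $h'$ give the same parametrized surface up to such a motion if and only if $h'\in\Uone\,h\Iso(F)$.

\sub{Monodromy}\label{s:mono}
Let $\Gamma$ be a group of holomorphic automorphisms of $\MT$. We call $F$ \emph{$\Gamma$-symmetric} if for every $\gamma\in\Gamma$ there are $\chi\in\Lu$ and $k:\MT\to\Uone$ with
\begin{equation}\label{eq:sym}
\gamma^*F=\chi Fk .
\end{equation}
Then $\gamma^*Q=Q$, and the \emph{monodromy} $\chi$ is determined by $\gamma$ up to sign \cite{DK}. The monodromies, taken with both signs, form a group $X\subset\Lu$. If $\Gamma$ is the group of deck transformations of $\MT\to M$, then $f$ descends to $M$ if and only if $F$ is $\Gamma$-symmetric and the closing conditions
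\begin{equation}\label{eq:close}
\chi(1)=\pm\Id,\qquad\partial_\lambda\chi(1)=0
\end{equation}
hold for all $\chi\in X$, see \cite{DH1,DK}.

For $\chi\in\Lu$ we put $\chi^\circ=\chi-\chi^{-1}$. This matrix is trace free, and
\begin{equation}\label{eq:circ}
2\chi=(\tr\chi)\Id+\chi^\circ,\qquad(\chi^\circ)^*=-\chi^\circ,\qquad(\chi^\circ)^2=(\tr^2\chi-4)\Id .
\end{equation}

\stmt{Definition} Let $F$ be $\Gamma$-symmetric. A dressing matrix $h$ \emph{preserves} $\Gamma$ if $h\#F$ is $\Gamma$-symmetric. It is \emph{isospectral} if $hXh^{-1}\subset\Lu$. We write $\cD(X)$ for the set of isospectral dressing matrices, and $\cD_r(X)=\cD(X)\cap\Lp_r$.

\stmt{Lemma} Every $h\in\cD(X)$ preserves $\Gamma$, and $h\#F$ has monodromy group $hXh^{-1}$. If $X$ satisfies \eqref{eq:close}, so does $hXh^{-1}$.

\Proof By \eqref{eq:dress} and \eqref{eq:sym}, $\gamma^*\hat F=(h\chi h^{-1})\hat F\,(Bk\,\gamma^*B^{-1})$. The last factor takes values in $\Lp\cap\Lu=\Uone$. By \eqref{eq:circ} we have $\|\chi^\circ\|^2=4-\tr^2\chi$ on $S^1$. Hence \eqref{eq:close} holds exactly when $\tr^2\chi-4$ vanishes to order at least four at $\lambda=1$, and conjugation does not change the trace.\QED

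\section{Symmetries \& Isotropy}

A dressing matrix can preserve $\Gamma$ without being isospectral only if the isotropy group is non-trivial. We first show that such a frame lies in the dressing orbit of the round cylinder, the vacuum. For frames of finite type this is due to Dorfmeister and Wu \cite{DW1} and to Burstall and Pedit \cite{BP}. The isotropy group of the vacuum is computed in \cite{BP}, and the study of leading coefficients follows \cite{DH2}.

\sub{Killing fields}\label{s:killing}
Let $\cO_0$ be the ring of holomorphic germs at $\lambda=0$, and $\cK$ its field of fractions. Let $\cA(F)$ be the $\cK$-algebra of all $2\times2$ matrices $\zeta$ over $\cK$ such that $F^{-1}\zeta F$ is meromorphic at $\lambda=0$, with pole order bounded independently of $z$. It contains $\Iso(F)$. The frame $F$ is of \emph{finite type} if $F^{-1}\zeta F$ is a Laurent polynomial of bounded degree for some trace free $\zeta\neq0$. Put $E=\off[\lambda^{-1},1]$, so that $\tilde E=\mu^{-1}A$ with $A=\off[1,1]$.

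\stmt{Proposition} We have $\cA(F)\ne\cK\,\Id$ if and only if
\begin{equation}\label{eq:vac}
F=P_0\exp(wE)\,P^{-1},\qquad P_0=P(z_0),
\end{equation}
for a map $P:\MT\to\Lp$ and a holomorphic function $w$ with $w(z_0)=0$ and $dw^2=Q$. In this case put $\eta=P_0EP_0^{-1}$. Then $\cA(F)=\cK\,\Id\oplus\cK\eta$ and
\begin{equation}\label{eq:iso}
\Iso(F)=\{K\in\Lp:[K,\eta]=0\}=\{\pm\exp(\lambda\phi\,\eta):\phi\in\cO_0\}.
\end{equation}
Either sign of $w$ can be prescribed, and $w$ determines $\eta$.

\Proof Let $\zeta\in\cA(F)$ be trace free and non-zero. Then $Y=F^{-1}\zeta F$ satisfies $dY=[Y,F^{-1}dF]$. Write $\tilde Y=\mu^jY_j+O(\mu^{j+1})$ with $Y_j\not\equiv0$. The twisted form of $F^{-1}dF$ is $\mu^{-1}\off[a,b]+O(1)$, so $Y_j$ commutes with $\off[a,b]$. It is therefore proportional to $\off[a,b]$ on the dense set where $Q\neq0$. It follows that $Y_j=\off[x,y]$ with $xb=ya$ and $xy\not\equiv0$, and that $j$ is odd. Since $\det\zeta=\det Y=-xy\lambda^j+\dots$ does not depend on $z$, the product $xy$ is a non-zero constant and $\det\zeta$ has odd order.

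If $\cA(F)$ contained two independent trace free elements, we could choose them with $\tr(\zeta\zeta')=0$. Then $\zeta\zeta'\in\cA(F)$ would be trace free with a determinant of even order, which is impossible. So $\cA(F)=\cK\,\Id\oplus\cK\zeta$.

Now divide $\zeta$ by $\sqrt{-\lambda\det\zeta}\in\cK$. Then $\zeta^2=\lambda^{-1}\Id$, $j=-1$ and $xy=1$. The continuous $(1,0)$-form $ya=xb$ has square $Q$, so it is holomorphic, and we write it as $dw$ with $w(z_0)=0$. Since $\MT$ is simply connected, $S=\diag[\sqrt x,1/\sqrt x]$ is well defined, and
\[
Y_{-1}=SAS^{-1},\qquad\off[a,b]=SAS^{-1}dw .
\]
The matrix $J=\mu\tilde Y$ has square $\Id$. So $R=S+JSA$ satisfies $JR=RA$. Moreover $R$ is twisted, holomorphic at $\mu=0$, and equal to $2S$ there. Thus $R/\sqrt{\det R}$ is the twisted form of a map $P_1:\MT\to\Lp$ with $YP_1=P_1E$. Its radius of convergence is bounded below on compact subsets of $\MT$.

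The map $G=FP_1$ satisfies $\zeta G=GE$. Hence $G^{-1}dG$ commutes with $E$, and equals $\vartheta E$ for a closed scalar form $\vartheta$. The leading term of its twisted form is $\mu^{-1}A\,dw$, so $\vartheta=dw+O(\lambda)$. Integration gives $G=G(z_0)\exp((w+\lambda\phi)E)$ with $\phi:\MT\to\cO_0$ and $\phi(z_0)=0$. This is \eqref{eq:vac} with $P=P_1\exp(-\lambda\phi E)$.

Conversely, \eqref{eq:vac} gives $F^{-1}\eta F=PEP^{-1}$. So $\eta\in\cA(F)$, and $\pm\exp(\lambda\phi\eta)\in\Iso(F)$ for all $\phi\in\cO_0$. Every element of $\Iso(F)\subset\cA(F)$ commutes with $\eta$. If $K\in\Lp$ commutes with $\eta$, then $P_0^{-1}KP_0=u\,\Id+v\lambda E$ with $u,v\in\cO_0$ and $u^2-\lambda v^2=1$. This equals $\pm\exp(\lambda\phi E)$, where $\phi\in\cO_0$ solves $\sinh(\sqrt\lambda\,\phi)=\pm\sqrt\lambda\,v$. This proves \eqref{eq:iso}.

Finally, replacing $P$ by $P\diag[i,-i]$ changes the signs of $w$ and $\eta$. The equation $\eta^2=\lambda^{-1}\Id$ determines $\eta$ up to sign, and the leading term of the twisted form of $F^{-1}dF=F^{-1}\eta F\,dw-dP\,P^{-1}$ ties this sign to that of $w$.\QED

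By \eqref{eq:dress}, if $F$ has the form \eqref{eq:vac} then so does $h\#F$, with the same $w$ and with $h\eta h^{-1}$ in place of $\eta$.

\sub{Symmetries in the orbit of the vacuum}\label{s:vacsym}
Part (b) of the next lemma is essentially the theorem of Dorfmeister and Haak \cite{DH1} on periodic metrics. We include a short proof.

\stmt{Lemma} Assume \eqref{eq:vac} and \eqref{eq:sym}. Then $w\circ\gamma=\epsilon w+q$ with $\epsilon=\pm1$ and $q\in\C$.

(a) If $\epsilon=-1$, then $\chi\eta=-\eta\chi$ and $\tr\chi\equiv0$.

(b) If $\epsilon=1$, then $\chi=\pm\exp((q+\lambda\phi)\eta)$ with $\phi\in\cO_0$. If $q=0$, then $\chi=\pm\Id$. If $q\ne0$, then $\tr\chi$ is not constant and $F$ is of finite type.

\Proof The first claim follows from $\gamma^*Q=Q$. Put $V_1=\Id$, $V_{-1}=\diag[i,-i]$ and $\chi_0=P_0\exp(qE)V_\epsilon P_0^{-1}$. Then
\[
\chi_0F=(\gamma^*F)(\gamma^*P)V_\epsilon P^{-1}=\chi F\,k\,(\gamma^*P)V_\epsilon P^{-1},
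\]
so $\chi^{-1}\chi_0\in\Iso(F)$. With \eqref{eq:iso} this gives (a) and the formula in (b).

In case (b) we have $\tr\chi=\pm2\cosh((q+\lambda\phi)/\sqrt\lambda)$. If $q=0$, then $\chi$ lies in $\Lu\cap\Lp=\Uone$ and has trace $\pm2$, so $\chi=\pm\Id$. If $q\neq0$, the trace is not constant, and $\chi^\circ$ is a non-zero multiple of $\eta$ near $0$. The holomorphic map $[\chi^\circ]$ from $\C^*$ to the projective space of trace free matrices therefore extends to $0$. By \eqref{eq:circ} it extends to $\infty$ as well. So $[\chi^\circ]=[\zeta]$ for a polynomial matrix $\zeta$, and both $\zeta$ and $\zeta^*$ lie in $\cK\eta$. Hence $F^{-1}\zeta F$ and $(F^{-1}\zeta F)^*=F^{-1}\zeta^*F$ have poles of bounded order at $0$. Thus $F^{-1}\zeta F$ is a Laurent polynomial of bounded degree.\QED

\sub{Reduction to isospectral dressing}\label{s:reduce}
Let $F$ be $\Gamma$-symmetric. We call $(F,\Gamma)$ \emph{exceptional} if $F$ is of finite type and some monodromy has non-constant trace.

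\stmt{Theorem} Suppose that $(F,\Gamma)$ is not exceptional. Then $h$ preserves $\Gamma$ if and only if $h\in\cD(X)\Iso(F)$. Moreover $\Iso(F)=\{\pm\Id\}$, except possibly when $X=\{\pm\Id\}$ or $X=\{\pm\Id,\pm\chi\}$ with $\tr\chi\equiv0$.

\Proof The condition is sufficient by Lemma \ref{s:mono}. Let $h$ preserve $\Gamma$, and write $\gamma^*\hat F=\hat\chi\hat F\hat k$. As in \cite{DK}, the loop $L=\chi^{-1}h^{-1}\hat\chi h$ satisfies $F^{-1}LF=k\,(\gamma^*B)^{-1}\hat k^{-1}B$. Hence
\[
\hat\chi=h\chi Lh^{-1},\qquad L\in\Iso(F).
\]
If $\cA(F)=\cK\,\Id$, then $\Iso(F)=\{\pm\Id\}$ and $h\in\cD(X)$.

Otherwise Lemma \ref{s:vacsym} applies. Since $(F,\Gamma)$ is not exceptional, no $\gamma$ acts on $w$ by a non-zero translation. So the maps $w\mapsto\epsilon w+q$ form a group of order at most two, and the elements of $\Gamma$ that fix $w$ have monodromy $\pm\Id$. If the order is one, then $X=\{\pm\Id\}$ and $\cD(X)=\Lp$. If it is two, then $X=\{\pm\Id,\pm\chi\}$ with $\chi\eta=-\eta\chi$. By \eqref{eq:iso} we can write $L=\pm K^2$ with $K=\exp(\lambda\phi\eta)$. Then $\chi K=K^{-1}\chi$, so $\hat\chi=\pm(hK^{-1})\chi(hK^{-1})^{-1}$. Thus $hK^{-1}\in\cD(X)$.\QED

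\section{Simple factors \& Trees}

In this chapter and the next, $X$ is any subgroup of $\Lu$ that properly contains $\{\pm\Id\}$. A matrix in $\SU$ with trace $\pm2$ equals $\pm\Id$. So the numbers $m_\alpha$ in \eqref{eq:inv} are finite, and the $c_\alpha$ are finite if $X$ is not abelian.

\sub{Simple factors}\label{s:simple}
For $\alpha\in I_1^*$ and a line $\ell\subset\C^2$ with hermitian projection $\pi_\ell$ put
\[
\tau_\alpha=\frac{\alpha-\lambda}{1-\bar\alpha\lambda},\qquad
\psi_{\alpha,\ell}=\tau_\alpha\pi_\ell+(\Id-\pi_\ell).
\]
This matrix is unitary on $S^1$, and invertible on the closed unit disc except at $\alpha$. A \emph{simple factor at $\alpha$} is a loop $g=\tau_\alpha^{-1/2}V\psi_{\alpha,\ell}\in\Lp_{|\alpha|}$, where $V\in\SU$ is chosen to make $g(0)$ upper triangular. In a unitary basis whose first vector spans $\ell$, conjugation by $\psi_{\alpha,\ell}$ multiplies the upper right entry of a matrix by $\tau_\alpha$ and divides the lower left entry by $\tau_\alpha$. This gives the criterion of \cite{KSS,DK}: $g\in\cD(X)$ if and only if $\chi(\alpha)\ell=\ell$ for all $\chi\in X$.

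\stmt{Definition} A product $g_N\cdots g_1$ of $N\geq0$ simple factors is \emph{admissible} if every partial product $g_j\cdots g_1$ lies in $\cD(X)$.

\sub{The tree of invariant lattices}\label{s:tree}
Fix $\alpha\in I_1^*$, put $t=\lambda-\alpha$, and let $\cO$ be the ring of holomorphic germs at $\alpha$. A \emph{lattice} is a free $\cO$-submodule of rank two in $\cO[t^{-1}]^2$. Lattices up to scalar multiples are the vertices of the Bruhat--Tits tree \cite[Ch.~II, \S1]{Ser}. The neighbours of $[\cL]$ correspond to the lines $\ell\subset\cL/t\cL$. If $e_1,e_2$ is a basis of $\cL$ and $e_1$ spans $\ell$, the neighbour has the basis $t^{-1}e_1,e_2$. The matrix of a trace free endomorphism then changes by
\begin{equation}\label{eq:step}
\begin{pmatrix}x&y\\y'&-x\end{pmatrix}\longmapsto\begin{pmatrix}x&ty\\y'/t&-x\end{pmatrix}.
\end{equation}
The geodesic from $[\cL]$ to $[\cL']$ consists of the classes $[\cL+t^j\cL']$ with $j\in\Z$.

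Meromorphic matrices with non-zero determinant act on the tree. Scalar factors such as $\tau_\alpha^{-1/2}$ are ignored in this action. The base vertex $o=[\cO^2]$ has the neighbours $\psi_{\alpha,\ell}^{-1}o$. Its stabilizer consists of the scalar multiples of the matrices that are holomorphic and invertible at $\alpha$.

For $v=[\cL]$ let $\kappa(v)$ be the largest integer $j$ with $\chi^\circ\cL\subset t^j\cL$ for all $\chi\in X$. Thus
\begin{equation}\label{eq:kappa}
\kappa(g^{-1}o)=\min_{\chi\in X}\ord_\alpha(g\chi^\circ g^{-1}).
\end{equation}
By \eqref{eq:circ}, $T_\alpha=\{v:\kappa(v)\ge0\}$ is the set of classes of $X$-invariant lattices. It contains $o$. Bella\"{\i}che and Chenevier \cite{BC} showed that for an irreducible group such a set is a neighbourhood of a segment; see also \cite{OW}. We prove the quantitative form that we need, writing $m,n,c$ for $m_\alpha,n_\alpha,c_\alpha$.

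\stmt{Proposition} (a) The set $S=\{\kappa=n\}$ is non-empty and connected, and $\kappa(v)=n-\dist(v,S)$. In particular $T_\alpha$ is the $n$-neighbourhood of $S$. Every vertex has a neighbour at which $\kappa$ is smaller by one.

(b) If $m$ is odd, $S$ is a segment of length $1$. If $m$ is even and $X$ is not abelian, $S$ is a segment of length $c-2m$.

\Proof We first claim that for all $\chi_1,\chi_2\in X$
\begin{equation}\label{eq:pair}
\tr(\chi_1^\circ\chi_2^\circ)=2\bigl(\tr(\chi_1\chi_2)-\tr(\chi_1\chi_2^{-1})\bigr)=O(t^m).
\end{equation}
This is clear if $m=0$. If $m>0$, every element of $X$ has trace $\pm2+O(t^m)$. The two traces in the bracket have the sum $\tr\chi_1\tr\chi_2$, which is $\pm4$ at $\alpha$. So they carry the same sign, and \eqref{eq:pair} follows.

Let $v$ be a vertex and $j=\kappa(v)$. In a basis of a lattice representing $v$, the matrices
\[
\zeta=t^{-j}\chi^\circ=\begin{pmatrix}x&y\\y'&-x\end{pmatrix},\qquad\chi\in X,
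\]
are holomorphic, and one of them, $\zeta_0$, does not vanish at $\alpha$. Taking determinants gives $2j\le m$. By \eqref{eq:step}, $\kappa$ changes by at most one along an edge, and it drops in the direction of every line that is not an eigenline of $\zeta_0(\alpha)$.

Suppose that $2j<m$. By \eqref{eq:pair} the values $\zeta(\alpha)$ span a totally isotropic subspace for the trace form, hence a line of nilpotent matrices. Choose the basis so that all $x$ and $y'$ vanish at $\alpha$. Then $y_0(\alpha)\ne0$. So $\kappa$ drops at every neighbour except the one in the direction of $e_1$, where by \eqref{eq:step} it does not drop. If even $2j\le m-2$, then \eqref{eq:pair} gives
\[
x_0^2+y_0y_0'=O(t^2),\qquad 2xx_0+yy_0'+y_0y'=O(t^2).
\]
The first equation yields $y_0'=O(t^2)$, and the second then yields $y'=O(t^2)$ for all $\zeta$. So $\kappa$ rises in the direction of $e_1$.

Thus $\kappa\le n$, and each vertex with $\kappa<n$ has a neighbour at which $\kappa$ is larger. Hence $S\neq\emptyset$ and $\kappa=n-\dist(\cdot,S)$. The set $S$ consists of the classes of the lattices invariant under all $t^{-n}\chi^\circ$, so it is connected by the description of geodesics. This proves (a). If $m$ is odd, then $2n<m$ and each vertex of $S$ has exactly one neighbour in $S$. So $S$ is an edge.

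Let $m$ be even, $X$ non-abelian and $v\in S$. We may now take $\zeta_0$ with $\det\zeta_0(\alpha)\ne0$, and a basis in which $\zeta_0=\diag[x_0,-x_0]$. A lattice invariant under $\zeta_0$ is invariant under the two coordinate projections, so it is a multiple of $t^{-i}\cO e_1\oplus\cO e_2$ for some $i\in\Z$. Let $d$ and $d'$ be the least orders of the entries $y$ and $y'$. The lattice lies in $S$ exactly when $-d\le i\le d'$. It remains to show that $d+d'=c-2m$. We have
\[
2-\tr(\chi_1\chi_2\chi_1^{-1}\chi_2^{-1})=\det(\chi_1\chi_2-\chi_2\chi_1)=\tfrac1{16}\,t^{2m}\det[\zeta_1,\zeta_2].
\]
The diagonal entries of $[\zeta_1,\zeta_2]$ have order at least $d+d'$, and the other two have orders at least $d$ and $d'$. So $c\ge2m+d+d'$, and $d,d'$ are finite. Since $\det[\zeta_0,\zeta]=4x_0^2\,yy'$, equality holds once a single $\chi$ attains both minima. Suppose that $\chi_1$ attains only $d$ and $\chi_2$ only $d'$. Then both are triangular at $\alpha$, so their diagonal entries are units. Hence $\chi_1\chi_2$ attains both minima.\QED

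\sub{Admissible products as paths}\label{s:paths}

\stmt{Lemma} Let vertices $v_\alpha\in T_\alpha$, $\alpha\in I_1^*$, be given, with $v_\alpha=o$ for all but finitely many $\alpha$. There is an admissible product $g$ that has exactly $\dist(o,v_\alpha)$ factors at $\alpha$ and satisfies $g^{-1}o=v_\alpha$, for every $\alpha$. Any product of simple factors with $g^{-1}o=v_\alpha$ has at least that many factors at $\alpha$.

\Proof Let $g$ be a product of simple factors. The loops $g\chi g^{-1}$ are meromorphic on $\C^*$, and holomorphic and unitary along $S^1$. By reflection and \eqref{eq:kappa}, $g\in\cD(X)$ if and only if $g^{-1}o\in T_\alpha$ for all $\alpha\in I_1^*$. Multiplying $g$ on the left by a simple factor at $\alpha$ moves $g^{-1}o$ to a neighbour in the tree at $\alpha$, and every neighbour is obtained in this way. In the other trees it leaves $g^{-1}o$ unchanged. Since each $T_\alpha$ is connected, we can follow the geodesics from $o$ to the $v_\alpha$ one edge at a time.\QED

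\section{Factorization theorems}

\sub{Non-abelian monodromy}\label{s:nonab}
An invariant line at $\alpha$ forces $c_\alpha>0$. So if $X$ is not abelian, only finitely many $\alpha$ with $r\le|\alpha|<1$ have $T_\alpha\neq\{o\}$. The use of irreducibility in the next proof is in the spirit of Heller's theorem \cite{Hel}.

\stmt{Theorem} Let $X$ be non-abelian. Then $h\in\cD(X)$ if and only if $h=Ug$ with $U\in\Uone$ and $g$ an admissible product. The map $h\mapsto(v_\alpha)$, where $v_\alpha=g^{-1}o$ in the tree at $\alpha$, is a bijection
\[
\Uone\backslash\cD_r(X)\longrightarrow\prod_{r\le|\alpha|<1}T_\alpha .
\]
The least number of simple factors needed for $h$ is $\sum_\alpha\dist(o,v_\alpha)$.

\Proof Let $h\in\cD_r(X)$ and $\hat\chi=h\chi h^{-1}$. Consider the linear equations $\hat\chi R=R\chi$, $\chi\in X$, for a matrix $R$. Over any field the centralizer of a non-scalar $2\times2$ matrix is commutative, so only scalars commute with $X$. Over the field of meromorphic functions on $I_r^*$ the solutions are therefore the multiples of $h$. The coefficients of the equations are holomorphic on $\C^*$, and the rank of a linear system does not change under field extension. So there is a solution $R\neq0$ that is meromorphic on $\C^*$, and it is unique up to a scalar. The equations give $R^*\hat\chi=\chi R^*$. Hence $R^*R$ commutes with $X$ and is scalar.

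The class $[R]$ is a holomorphic map from $\C^*$ to the projective space of matrices, and it extends to $0$ as $[h]$. It maps $I_r$ into $\PGL$ and $S^1$ into the compact subgroup $\mathbf{PU}(2)$. So the vertices $v_\alpha=R^{-1}o$ equal $o$ for $|\alpha|<r$ and for all but finitely many $\alpha$. They lie in $T_\alpha$, because $R\chi R^{-1}=\hat\chi$ is holomorphic.

Let $g$ be the product given by Lemma \ref{s:paths}. Then $[Rg^{-1}]$ maps the closed unit disc into $\PGL$ and $S^1$ into $\mathbf{PU}(2)$. By reflection it extends to a holomorphic map from $\CP$ to the affine variety $\PGL$, so it is constant. Thus $hg^{-1}\in\SU\cap\Lp=\Uone$. As $g$ was built from the $v_\alpha$ alone, the map in the statement is injective. The remaining claims follow from Lemma \ref{s:paths}.\QED

\sub{A splitting on the spectral curve}\label{s:curve}
Now let $X$ be abelian. Choose $\chi_0\ne\pm\Id$ in $X$. By the Weierstrass product theorem we can divide $\chi_0^\circ$ by a holomorphic function to obtain a trace free matrix $\xi$ that is holomorphic and nowhere zero on $\C^*$. The holomorphic matrices commuting with $\xi$ on an open set are the $x\,\Id+y\,\xi$ with $x,y$ holomorphic. In particular $\chi^\circ=s_\chi\xi$ with $s_\chi$ holomorphic, for all $\chi\in X$. For $h\in\cD(X)$ and $\alpha\in I_1^*$ we put
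\[
k_\alpha(h)=\min_{\chi\in X}\ord_\alpha\hat\chi^\circ,\qquad\text{where }\hat\chi=h\chi h^{-1}\in\Lu .
\]

\stmt{Proposition} If $h\in\cD_r(X)$ and $k_\alpha(h)=k_\alpha(\Id)$ for all $\alpha\in I_1^*$, then $h=U\exp(\phi\,\xi)$ with $U\in\Lu$ and $\phi$ holomorphic on $I_r^*$.

\Proof \emph{Step 1: the dressed generator.} The matrix $\hat\xi=\hat\chi_0^\circ/s_{\chi_0}$ is a meromorphic continuation of $h\xi h^{-1}$ to $\C^*$. With $\delta=-\det\xi$ and $\beta=-s_{\chi_0}/s_{\chi_0}^*$ we have
\[
\hat\chi^\circ=s_\chi\hat\xi,\qquad\xi^2=\hat\xi^2=\delta\,\Id,\qquad\xi^*=\beta\xi,\qquad\hat\xi^*=\beta\hat\xi .
\]
The function $\beta$ has no zeros or poles, since $\xi$ has none. Also $\beta\beta^*=1$ and $\delta^*=\beta^2\delta$. On $S^1$ both $\xi$ and $\hat\xi$ are normal matrices of norm $|\delta|^{1/2}$. So $\delta$ has no zeros on $S^1$, and $\hat\xi$ has no zeros or poles there. At $\alpha\in I_1^*$ the order of $\hat\xi$ is $k_\alpha(h)-k_\alpha(\Id)=0$. By reflection, $\hat\xi$ is holomorphic and nowhere zero on $\C^*$.

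\emph{Step 2: the curve.} Let $\Sigma=\{(\lambda,\nu)\in\C^*\times\C:\nu^2=\delta(\lambda)\}$, and write $\Sigma|_W$ for its part over a set $W$. This reduced Stein curve may be singular, reducible or of infinite genus. It arises from its normalization, which has no compact component, by identifying a discrete set of pairs of points. Hence $H^2(\Sigma,\Z)=0$. Also $H^1(\Sigma,\cO_\Sigma)=0$ by Cartan's Theorem B \cite{GR}. The exponential sequence now gives two facts.
\begin{enumerate}
\item[(S1)] Every holomorphic line bundle on $\Sigma$ is trivial.
\item[(S2)] Every continuous map $\Sigma\to\C^*$ equals $u_1e^\varphi$ with $u_1$ holomorphic and $\varphi$ continuous.
\end{enumerate}
For open $W$, Weierstrass division shows that the holomorphic functions on $\Sigma|_W$ are the $x+y\nu$ with $x,y$ holomorphic on $W$. We identify $x+y\nu$ with the matrix $x\,\Id+y\,\xi$. This is an isomorphism of algebras, and the values of the function are the eigenvalues of the matrix. The operation $*$ becomes $u^*=\overline{u\circ\iota}$, where $\iota$ is the involution
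\[
\iota(\lambda,\nu)=\bigl(1/\bar\lambda,\ \overline{\beta(\lambda)\nu}\bigr).
\]
We use this formula for continuous functions too. The involution interchanges $\Sigma^+=\Sigma|_{\{|\lambda|\le1\}}$ and $\Sigma^-=\Sigma|_{\{|\lambda|\ge1\}}$. It fixes every point over $S^1$, because there the eigenvalues of the normal matrix $\xi$ satisfy $\bar\nu=\beta\nu$.

\emph{Step 3: a holomorphic intertwiner.} Near any point of $\C^*$ choose a constant vector $v$ that is an eigenvector of neither $\xi$ nor $\hat\xi$. The matrix sending $v$ to $v$ and $\xi v$ to $\hat\xi v$ is an invertible solution of $\hat\xi R=R\xi$. For such local solutions $R_i$, the quotients $R_i^{-1}R_j$ commute with $\xi$ and define a line bundle on $\Sigma$. By (S1) there is a holomorphic $R:\C^*\to\mathbf{GL}(2,\C)$ with $\hat\xi R=R\xi$. Then $R^*\hat\xi=\xi R^*$. So
\[
p=R^*R\quad\text{and}\quad\sigma=R^{-1}h
\]
commute with $\xi$. They are holomorphic functions without zeros on $\Sigma$ and on $\Sigma|_{I_r^*}$ respectively. Moreover $p^*=p$, and $p>0$ over $S^1$.

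\emph{Step 4: splitting $p$.} We construct a holomorphic $u$ on $\Sigma$ such that $u^*u=p$ and $u\sigma$ has a logarithm on $\Sigma|_{I_r^*}$. Choose $r'<r$ such that $\delta$ has no zeros with $r'\le|\lambda|<r$, and put $W=\{0<|\lambda|\le r'\}$. Let $Z$ be the union of $W$ and the radial segments joining it to the finitely many zeros of $\delta$ with $r'<|\lambda|<1$. Then $\Sigma|_Z$ is the union of $\Sigma|_W$ and a finite graph. So the map $|\sigma|/\sigma:\Sigma|_W\to S^1$ extends continuously to $\Sigma|_Z$. The complement of $Z$ in $\{0<|\lambda|\le1\}$ is a half-open annulus over which $\Sigma$ is unbranched. The collapse of this annulus onto $Z$ therefore lifts to a retraction of $\Sigma^+$ onto $\Sigma|_Z$. We obtain a continuous $\omega:\Sigma^+\to S^1$ with $\omega\sigma>0$ on $\Sigma|_W$.

Put $u_0=\omega|p|^{1/2}$ on $\Sigma^+$ and $u_0=p/u_0^*$ on $\Sigma^-$. The two definitions agree over $S^1$, where $\iota$ is the identity and $p>0$. So $u_0$ is continuous on $\Sigma$, and $u_0^*u_0=p$. By (S2) we have $u_0=u_1e^\varphi$ with $u_1$ holomorphic. The function $\varphi+\varphi^*$ is a continuous logarithm of $p/(u_1^*u_1)$, so it is holomorphic. Hence
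\[
u=u_1e^{(\varphi+\varphi^*)/2}=u_0\,e^{(\varphi^*-\varphi)/2}
\]
is holomorphic, and $u^*u=p$. Since $u_0\sigma>0$ on $\Sigma|_W$, the function $u\sigma$ has a continuous logarithm there. As $\Sigma|_W$ is a deformation retract of $\Sigma|_{I_r^*}$, it has a holomorphic logarithm $\phi_0+\phi\nu$ on $\Sigma|_{I_r^*}$.

\emph{Step 5: conclusion.} The matrix $U_1=Ru^{-1}$ is holomorphic on $\C^*$ and satisfies $U_1^*U_1=\Id$. On $I_r^*$ we have
\[
h=U_1\,u\sigma=e^{\phi_0}U_1\exp(\phi\,\xi),
\]
and so $\det U_1=e^{-2\phi_0}$ there. Since $\det U_1$ has no zeros and $I_r^*\subset\C^*$ is a homotopy equivalence, $\phi_0$ extends holomorphically to $\C^*$. It is imaginary on $S^1$. Thus $U=e^{\phi_0}U_1$ lies in $\Lu$.\QED

\sub{Abelian monodromy}\label{s:ab}
For $h\in\cD_r(X)$ and $\phi$ holomorphic on $I_r^*$, let $h\sharp\phi$ be the positive Iwasawa factor of $h\exp(\phi\,\xi)$. It lies in $\cD_r(X)$. This defines an action of the additive group of all such $\phi$ on $\Uone\backslash\cD_r(X)$. We call it the action of the \emph{commuting flows}, as in the case of the vacuum \cite{BP,DK}.

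\stmt{Theorem} Let $X$ be abelian.

(a) A loop $h\in\Lp_r$ lies in $\cD(X)$ if and only if
\[
h=U\,g\,\exp(\phi\,\xi)
\]
with $U\in\Lu$, an admissible product $g\in\Lp_r$, and $\phi$ holomorphic on $I_r^*$. The least possible number of factors of $g$ is $\sum_\alpha|k_\alpha(h)-k_\alpha(\Id)|$.

(b) The map $h\mapsto(k_\alpha(h))$ induces a bijection from the set of orbits of the commuting flows onto the finite set $\prod_{r\le|\alpha|<1}\{0,1,\dots,n_\alpha\}$.

(c) An infinite dimensional vector space of flows acts freely on $\Uone\backslash\cD_r(X)$.

\Proof A loop of the form in (a) conjugates $\chi$ into $Ug\chi g^{-1}U^{-1}\in\Lu$. So it lies in $\cD(X)$, and $k_\alpha(h)=k_\alpha(g)=\kappa(g^{-1}o)$ by \eqref{eq:kappa}. Since $\kappa(o)=k_\alpha(\Id)$ and $\kappa$ changes by at most one along an edge, $g$ has at least $|k_\alpha(h)-k_\alpha(\Id)|$ factors at $\alpha$.

Only finitely many $\alpha$ with $r\le|\alpha|<1$ have $n_\alpha>0$, since these are zeros of $\tr^2\chi_0-4$. Let $(j_\alpha)$ be an element of the product in (b). By Proposition \ref{s:tree}(a) there are vertices $v_\alpha$ with $\kappa(v_\alpha)=j_\alpha$ and $\dist(o,v_\alpha)=|j_\alpha-k_\alpha(\Id)|$. Put $v_\alpha=o$ for $|\alpha|<r$. Lemma \ref{s:paths} gives an admissible product $g\in\Lp_r$ with $k_\alpha(g)=j_\alpha$ and with $\sum|j_\alpha-k_\alpha(\Id)|$ factors. We fix one such $g$ for each $(j_\alpha)$.

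Now let $h\in\cD_r(X)$. Then $k_\alpha(h)=k_\alpha(\Id)$ for $|\alpha|<r$. Also $0\le k_\alpha(h)\le n_\alpha$, because $\det\hat\chi^\circ=4-\tr^2\chi$. Take the product $g$ belonging to $(k_\alpha(h))$. Proposition \ref{s:curve} applies to the group $gXg^{-1}$ and the loop $hg^{-1}$. On $I_r^*$ the matrix that replaces $\xi$ for this group is a holomorphic multiple of $g\xi g^{-1}$. So $hg^{-1}=U\exp(\phi\,g\xi g^{-1})$, which proves (a). It also shows that $h=g\sharp\phi$ up to $\Uone$. Since the flows preserve the $k_\alpha$, this proves (b).

For (c) take $\phi\,\xi=\varphi\,\chi_0^\circ$, where $\varphi$ is a polynomial with $\varphi(0)=0$. If this flow fixes the class of $h$, then $\exp(\varphi\,\hat\chi_0^\circ)\in\Lu$. On $S^1$ the eigenvalues of $\hat\chi_0^\circ$ are imaginary and vanish at only finitely many points. So $\varphi$ is real on $S^1$, and hence $\varphi=0$.\QED

\section{Dressing surfaces of finite type}

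\sub{The exceptional case}\label{s:exc}
Let $(F,\Gamma)$ be exceptional, and fix $w$ and $\eta$ as in Proposition \ref{s:killing}. Any frame $\hat F$ of finite type with the same $Q$ has a representation \eqref{eq:vac} with the same $w$. We denote its data by $\hat P$ and $\hat\eta$. Part (a) below combines results of \cite{DW1,BP,DH1}.

\stmt{Theorem} (a) The $\Gamma$-symmetric frames in the dressing orbit of $F$ are exactly the $\Gamma$-symmetric frames $\hat F$ of finite type with the same $Q$.

(b) Let $\hat F$ be such a frame. For all but at most two $V\in\Uone$ the matrix
\begin{equation}\label{eq:alg}
U=\frac{R}{\sqrt{\det R}},\qquad R=V+\lambda\,\hat\eta\,V\eta,
\end{equation}
lies in $\Lp$, and $h\#F=\hat F$ if and only if $h=UC$ with $C\in\Iso(F)$. The matrix $U$ is an algebraic function of $\lambda$ with at most four branches, each holomorphic and $\SU$-valued along $S^1$. The factor $C$ commutes with every monodromy of $F$ whose trace does not vanish identically.

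\Proof (a) By Lemma \ref{s:vacsym} some $\gamma\in\Gamma$ acts on $w$ by a non-zero translation. The same lemma, applied to a $\Gamma$-symmetric frame $h\#F$, shows that this frame is of finite type. Conversely, if $\hat F$ is of finite type with the same $Q$, then $\hat P_0P_0^{-1}F=\hat F\hat PP^{-1}$. So $\hat F=(\hat P_0P_0^{-1})\#F$.

(b) By the last equation and \eqref{eq:iso}, $h\#F=\hat F$ if and only if $h\eta h^{-1}=\hat\eta$. Since $\eta^2=\hat\eta^2=\lambda^{-1}\Id$, we have $\hat\eta R=R\eta$. The twisted forms of $\eta$ and $\hat\eta$ begin with terms $\mu^{-1}\off[x,1/x]$ and $\mu^{-1}\off[\hat x,1/\hat x]$. So $\tilde R$ is holomorphic at $0$, and for $V=\diag[v,\bar v]$ its determinant there is $(vx+\bar v\hat x)^2/(x\hat x)$. This vanishes for at most two values of $v$. For all others $U\in\Lp$ and $U\eta U^{-1}=\hat\eta$, which proves the first claim.

We have $\eta=\zeta/\sqrt{-\lambda\det\zeta}$ for a Laurent polynomial $\zeta$, and likewise for $\hat\eta$. So $R$ is algebraic with at most two branches, and $U$ has at most four. Let $\chi,\hat\chi$ be the monodromies of $F,\hat F$ for the element $\gamma$ above. As $\chi^\circ$ and $\hat\chi^\circ$ are multiples of $\eta$ and $\hat\eta$,
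\[
R=V\pm\frac{\hat\chi^\circ}{\sqrt{4-\tr^2\hat\chi}}\;V\,\frac{\chi^\circ}{\sqrt{4-\tr^2\chi}} .
\]
The radicands are non-negative on $S^1$, so their zeros there have even order. The two fractions lie in $\SU$ on $S^1$, so they have no poles there. Hence each branch of $R$ is holomorphic along $S^1$. It is a sum of two elements of $\SU$, and so a non-negative multiple of an element of $\SU$. In particular $\det R\geq0$ on $S^1$, and the same argument shows that each branch of $U$ is holomorphic and $\SU$-valued along $S^1$. The claim about $C$ follows from \eqref{eq:iso} and Lemma \ref{s:vacsym}.\QED

\sub{Factorization without the isotropy hypothesis}\label{s:general}

\stmt{Corollary} Let $F$ be any $\Gamma$-symmetric extended frame, and let $h$ preserve $\Gamma$. Then $h=WCK$ on a punctured neighbourhood of $0$, where $K\in\Iso(F)$, $C$ commutes with $X$, and $W$ continues to a meromorphic function on a finite branched cover of $\C^*$. All branches of $W$ are holomorphic and $\SU$-valued along $S^1$. If no monodromy has identically vanishing trace, one can take $K=\Id$.

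\Proof If $X=\{\pm\Id\}$, take $C=h$. If $(F,\Gamma)$ is exceptional, apply Theorem \ref{s:exc}. Otherwise combine Theorem \ref{s:reduce} with Theorem \ref{s:nonab} or Theorem \ref{s:ab}, and take $W=Ug$.\QED

The situation of \cite{DK} is that of a cyclic group whose generator has a monodromy of non-constant trace. There the corollary holds with $K=\Id$.

\sub{Delaunay surfaces}\label{s:del}
The dressing from the cylinder to the Delaunay surfaces, computed in \cite{DK}, shows that these statements are sharp. For $a_1,a_2>0$ let
\[
D=\off[a_1\lambda^{-1}+a_2,\ a_2+a_1\lambda],\qquad\nu^2=-\det D=(a_1+a_2)^2+a_1a_2\frac{(\lambda-1)^2}{\lambda}.
\]
The unitary Iwasawa factor $F$ of $\exp(zD)$, $z\in\C$, is an extended frame with $Q=a_1a_2\,dz^2$. It is of finite type, with $\zeta=D$. The translation by $2\pi i$ has monodromy $\exp(2\pi iD)$, of trace $2\cos2\pi\nu$. This satisfies \eqref{eq:close} if $a_1+a_2\in\frac12\Z$. The pairs
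\[
(a_1,a_2)=\bigl(\tfrac14,\tfrac14\bigr)\qquad\text{and}\qquad(a_1,a_2)=\bigl(\tfrac{2+\sqrt3}4,\tfrac{2-\sqrt3}4\bigr)
\]
give a round cylinder and a doubly covered unduloid. Both are defined on $\C/2\pi i\Z$ and have the same $Q$. By Theorem \ref{s:exc} some $h$ dresses the first into the second. At $\lambda=-1$ their traces are $2$ and $2\cos\sqrt3\pi\neq\pm2$. So $h$ is not isospectral, and \eqref{eq:main} fails.

The eigenlines of $D$ are spanned by $(\pm\sqrt{D_{12}/D_{21}},1)^t$. Along $S^1$ the quotient $D_{12}/D_{21}$ has winding number $-1$ for the cylinder and $-2$ for the unduloid. One turn around $S^1$ thus interchanges the eigenlines in the first case, but not in the second. In any factorization $h=WC$ with $C$ commuting with the monodromy, $W$ maps the first pair of eigenlines to the second, and so do its analytic continuations. Hence $W$ cannot continue to a closed loop on $S^1$. The theorem on the vacuum in \cite{DK} states that the unitary factor is a twisted loop on $S^1$, which in our convention means a closed loop. It therefore has to be read with a multivalued factor.

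\section{Dressing surfaces that are not of finite type}

\sub{Proof of the Main Theorem}\label{s:proof}
Let $\Gamma$ be the group of deck transformations of $M$. By \eqref{eq:close} every monodromy has trace $\pm2$ at $\lambda=1$. So no trace vanishes identically, and every $\chi\ne\pm\Id$ has non-constant trace. Hence $(F,\Gamma)$ is exceptional exactly when $f$ is of finite type. In that case $X$ is abelian by Lemma \ref{s:vacsym}, and Theorem \ref{s:exc} gives (iv).

Otherwise Theorem \ref{s:reduce} gives $\Iso(F)=\{\pm\Id\}$. Together with Lemma \ref{s:mono}, it shows that the dressed surface descends to $M$ if and only if $h\in\cD(X)$. By Section \ref{s:frames} these surfaces, taken up to rigid motions, are parametrized by $\Uone\backslash\cD_r(X)$. Every loop of the form \eqref{eq:main} lies in $\cD(X)$. The rest of (i), (ii) and (iii) follows from Theorems \ref{s:nonab} and \ref{s:ab} and Proposition \ref{s:tree}.\QED

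\sub{Rigidity \& Completeness}\label{s:rigid}

\stmt{Corollary} Let $f:M\to\R^3$ have non-abelian monodromy, and consider the dressed surfaces that descend to $M$, up to rigid motions.

(a) There is none besides $f$ if and only if the monodromy is irreducible at every $\alpha\in I_1^*$.

(b) Finitely many of them arise from $\Lp_r$ if and only if $m_\alpha\le1$ for $r\le|\alpha|<1$. Their number is then the product, over these $\alpha$, of $c_\alpha+1$ if $m_\alpha=0$ and of $2$ if $m_\alpha=1$.

(c) If $f$ is complete, or proper, then so is each of them.

\Proof Since $T_\alpha$ is connected, it is a point exactly when there is no invariant line at $\alpha$. This gives (a), and (b) follows from Proposition \ref{s:tree}.

By Theorem \ref{s:nonab} it suffices to prove (c) for one simple factor, at $\alpha$ and with line $\ell$. In this case the factor $B(z)$ in \eqref{eq:dress} is a simple factor at $\alpha$ with line $F(z,\alpha)^{-1}\ell$, see \cite{TU}. Its singular values at $\lambda=0$ are $|\alpha|^{\pm1/2}$. So $|\alpha|\le|\hat a/a|\le|\alpha|^{-1}$, and the two metrics are equivalent. Moreover $\partial_\lambda B|_{\lambda=1}$ is bounded independently of $z$. By the Sym--Bobenko formula the dressed immersion stays at bounded distance from a rotated copy of $f$.\QED

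\sub{All dressings of 3-Noids}\label{s:noids}
Let $f$ be a $3$-Noid with Delaunay ends as constructed in \cite{DW2,Sch}. Its monodromy group is generated by $-\Id$ and three loops with $\chi_1\chi_2\chi_3=\Id$ and $\chi_j(1)=\Id$, whose traces are
\[
x_j=-2\cos2\pi\nu_j,\qquad\nu_j^2=\tfrac14+w_j\frac{(\lambda-1)^2}{\lambda},\qquad w_j\in\R\setminus\{0\}.
\]
Simple factors preserving its topology were found in \cite{KSS}. We can now list all the dressings that do so. We use the classical facts \cite{Gol} that the trace of every word in $\chi_1,\chi_2$ is a polynomial in $x_1,x_2,x_3$, and that the characters of the reducible representations are the zeros of the irreducible polynomial
\[
\Delta=\tr(\chi_1\chi_2\chi_1^{-1}\chi_2^{-1})-2=x_1^2+x_2^2+x_3^2-x_1x_2x_3-4 .
\]
In our case $\Delta=16\prod_{\pm,\pm}\cos\pi(\nu_1\pm\nu_2\pm\nu_3)$.

\stmt{Corollary} Every dressing matrix preserving the fundamental group of $f$ is an admissible product of simple factors, up to $\Uone$. If $\Delta(\alpha)\ne0$, then $T_\alpha$ is a point. If $\Delta$ has a zero of order $c$ at $\alpha\in I_1^*$, then $T_\alpha$ consists of
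\begin{enumerate}
\item[(a)] $c+1$ points, if some $2\nu_j(\alpha)$ is not an integer;
\item[(b)] two points, if all $2\nu_j(\alpha)$ are integers and one of them is zero;
\item[(c)] a segment of length $c-4$ and all its neighbours, if all $2\nu_j(\alpha)$ are non-zero integers.
\end{enumerate}

\Proof Near $\lambda=0$ the $\nu_j$ are odd functions of $\sqrt\lambda$, so no sum $\nu_1\pm\nu_2\pm\nu_3$ is a non-zero constant. Hence $\Delta\not\equiv0$ and $X$ is not abelian. For every commutator, the trace minus $2$ is a polynomial in the $x_j$ that vanishes on the reducible characters. It is thus divisible by $\Delta$, and $c_\alpha=\ord_\alpha\Delta$.

The function $\nu_j^2$ has no critical points in $I_1^*$. So $x_j^2-4=-4\sin^22\pi\nu_j$ has order $1$ where $\nu_j=0$, order $2$ where $2\nu_j$ is a non-zero integer, and order $0$ elsewhere. In case (a) this gives $m_\alpha=0$. In the other cases all $x_j(\alpha)=\pm2$, and $\Delta(\alpha)=0$ gives $x_1x_2x_3=8$ at $\alpha$. So the $x_j(\alpha)$ are the traces of a representation with values in $\{\pm\Id\}$. Hence every trace is $\pm2$ modulo the ideal generated by the $x_j-x_j(\alpha)$, and $m_\alpha=\min_j\ord_\alpha(x_j^2-4)$. This is $1$ in case (b) and $2$ in case (c). Now apply Proposition \ref{s:tree}.\QED

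For three equal ends we have $\Delta=16\cos(3\pi\nu)\cos^3(\pi\nu)$. Each $\alpha$ with $\nu(\alpha)\in\pm\frac16+\Z$ then offers exactly two choices. Each $\alpha$ with $\nu(\alpha)\in\frac12+\Z$ offers one vertex together with the projective line of its neighbours. The choices at different points are independent, subject only to $v_\alpha=o$ for all but finitely many $\alpha$. They exhaust the surfaces in the dressing orbit of $f$ that descend to the thrice punctured sphere.

\end{document}
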